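\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\gradt}{\nabla^{*}}
\newcommand{\lap}{\Delta}
\newcommand{\curl}{\nabla\times}
\newcommand{\lhp}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic-Lagrangian Navier--Stokes with boundary: a short proof]
{A short proof of the stochastic-Lagrangian representation of the
Navier--Stokes equations in domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Constantin and Iyer that
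represents Navier--Stokes flows in a Lipschitz domain as averages over stopped
noisy trajectories. No boundary value problem is solved. The weight carried by
trajectories that reach the wall is the gradient of a potential built from the
free space heat kernel. The converse is obtained by stopping all nearby
trajectories at one common time, and it requires no differentiability of the
averaged field.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ of a viscous incompressible fluid filling a domain
$D\subset\R^d$, $d\in\{2,3\}$, obeys the Navier--Stokes equations
\begin{align}
\del_t u+(u\cdot\grad)u-\nu\lap u+\grad p&=0,\label{eqnNS}\\
\grad\cdot u&=0,\label{eqnDiv}
\end{align}
where $\nu>0$ is the viscosity and $p$ is the pressure. At a rigid wall one
imposes the no-slip condition $u=0$.

When there are no walls, Constantin and Iyer \cite{CI08} showed that $u$ can be
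recovered by adding noise to the particle trajectories and averaging the
inviscid Weber formula. Variants and other proofs appear in \cite{FL,Rez,Zhang}.
In \cite[Theorem~3.1]{CI11} they extended the formula to Lipschitz domains.
Trajectories are now run backward until they reach either time $0$ or the wall,
and those that reach the wall are weighted by a vector field $\tilde w$. Their
theorem says that a suitable $\tilde w$ exists for every no-slip solution and
that, conversely, regular solutions of the resulting stochastic system solve
\eqref{eqnNS} and \eqref{eqnDiv}.

The proof in \cite{CI11} goes through a linear parabolic system for the averaged
field $\bar w$. For the direct half, this system is solved with $\curl\bar w$
prescribed on $\del D$; its solvability is asserted there without proof.
Uniqueness theorems for the Dirichlet problem and for the vorticity equation then
give $\curl\bar w=\curl u$. For the converse, the system is derived from the
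Markov property of an augmented stopped process, under a differentiability
assumption on $\bar w$.

The closest earlier work, and the simplest argument we know of, is that of Eyink,
Gupta and Zaki \cite[Section~2]{EGZ}, who treat the direct half for smooth
boundaries. Following Kuz'min \cite{Kuzmin} and Oseledets \cite{Oseledets} (see
also \cite{ELiu}), they write $\bar w=u+\grad q$ and find $q$ from a scalar
Dirichlet problem whose source is $p-\frac12|u|^2$. This needs regularity of
$\grad q$ up to the boundary, which for the Dirichlet problem generally fails at
a reentrant corner. Moreover, the theorem does not assume that the source is
bounded near $\del D$.

We keep the ansatz of \cite{EGZ} and remove the boundary theory. Our proof rests
on two observations. First, $q$ need not satisfy any boundary condition, so it
can be found on all of $\R^d$ from Duhamel's formula. If the pressure is
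unbounded, its singular part is absorbed by integrating \eqref{eqnNS} along short
segments that point into the fluid. Second, the converse needs no equation for
$\bar w$. If all nearby trajectories are stopped at the \emph{same} time, then the
stopped flow is a diffeomorphism and pulls gradients back to gradients. Thus
$\bar w$ may be replaced by $u$ before anything is differentiated.

Several ingredients are borrowed. The It\^o computation in
Section~\ref{sxnIto} is the one in \cite[Lemma~5.1]{CI11}, and the commutator
argument there is due to Friedrichs \cite{Friedrichs}. Averaging over a cone of
segments is Sobolev's device (see \cite{AF}), and splitting a time derivative off
the pressure is familiar from Wolf's local pressure \cite{Wolf}. Without
boundaries, the Weber formula was tested against divergence free fields by Fang
and Luo \cite{FL}; our converse is a localized relative of their argument and of
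the stochastic Kelvin theorem \cite{CI08,Eyink}.

\subsection{Plan of the paper}
Section~\ref{sxnFormulation} contains the statement of the theorem. In
Section~\ref{sxnIto} we prove the one stochastic identity that both halves use.
The direct half is proved in Section~\ref{sxnNoSlip} and the converse in
Section~\ref{sxnConverse}.

\section{The formulation in the presence of boundaries}\label{sxnFormulation}

Let $D$ be a domain with Lipschitz boundary (if $D$ is unbounded, see
Remark~\ref{rmkUnbounded}). We write $u_t$ for $u(\cdot,t)$ and $\gradt u$ for the
transposed Jacobian. A \emph{test field} is a divergence free
$\phi\in C_c^\infty(D;\R^d)$, and $\lhp$ is the orthogonal projection of $L^2(D)$
onto the closure of the test fields. Initial data always satisfy $\lhp u_0=u_0$.
We use de Rham's lemma in its usual form \cite[Section~III.1]{Galdi}: a field in
$L^2_{\rm loc}(D)$ is orthogonal to all test fields if and only if it equals
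$\grad\psi$ for some $\psi\in H^1_{\rm loc}(D)$.

As in \cite{CI11}, we consider velocities
\begin{equation}\label{eqnClass}
u\in C^1([0,T);C^2(D))\cap C([0,T];C^1(\bar D)).
\end{equation}
The first condition is taken to mean interior regularity only. The space
$C^1(\bar D)$ carries the uniform norm, so $u$ has a bounded Lipschitz extension
to $\R^d$; nothing below depends on which one is used. Given a Wiener process
$W$, define the backward flow and its exit time by
\begin{gather}
A_{s,t}(x)=x-\int_s^t u_r(A_{r,t}(x))\,dr-\sqrt{2\nu}\,(W_t-W_s),\label{eqnA}\\
\sigma_t(x)=\inf\{s\in[0,t] : A_{r,t}(x)\in D\text{ for all }r\in(s,t]\}.\notag
\end{gather}
For each path of $W$, equation \eqref{eqnA} is an ordinary integral equation.
Hence, for $\sigma_t(x)\le s\le t$, the matrix $J_{s,t}=\gradt A_{s,t}$ satisfies
\begin{equation}\label{eqnJ}
\del_sJ_{s,t}=J_{s,t}\,(\gradt u_s)(A_{s,t}),\qquad J_{t,t}=I,
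\end{equation}
and $J$, $J^{-1}$ are bounded by a deterministic constant. Given a Borel function
$\tilde w\colon\del D\times[0,T]\to\R^d$, we abbreviate $\sigma=\sigma_t(x)$ and set
\begin{equation}\label{eqnW}
w_t(x)=
\begin{cases}
J_{0,t}(x)\,u_0(A_{0,t}(x)),&\text{if }\sigma=0,\\
J_{\sigma,t}(x)\,\tilde w_\sigma(A_{\sigma,t}(x)),&\text{if }\sigma>0.
\end{cases}
\end{equation}

\begin{theorem}[Constantin, Iyer {\cite[Theorem~3.1]{CI11}}]\label{thmMain}
Let $u$ satisfy \eqref{eqnClass}.
\begin{enumerate}
\item If $u$ solves \eqref{eqnNS} and \eqref{eqnDiv} with initial data $u_0$ and
no-slip boundary conditions, then there is a function $\tilde w$ for which
\begin{equation}\label{eqnRep}
u_t=\lhp Ew_t\qquad\text{for all }t\in[0,T].
\end{equation}
It may be chosen bounded and continuous.
\item Conversely, if $u$ solves the system \eqref{eqnA}, \eqref{eqnW},
\eqref{eqnRep} for some $\tilde w$, then $u$ solves \eqref{eqnNS} and
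\eqref{eqnDiv} with initial data $u_0$, and
\begin{equation}\label{eqnCurl}
\curl u=\curl Ew\qquad\text{on }\del D\times[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{CI11}, the right-hand side of \eqref{eqnCurl} is the continuous
extension of $\curl Ew$ from $D$. Two further conventions deserve comment.

\begin{remark}[Integrability]\label{rmkIntegrability}
In the converse we ask only that \eqref{eqnRep} make sense: the expectations
exist, $E|w_t|$ is locally integrable, and $Ew_t\in L^2(D)$. For $t<T$, the only
times at which we use it, the second requirement follows from the first. Indeed,
let $U$ be a ball centered at $x_0$ with $\bar U\subset D$, and let $G$ be the
density of $A_{t,T}(x_0)$ killed on leaving $U$. The Markov property at time $t$
gives $\int_U G\,E|w_t|\,dx\le CE|w_T(x_0)|$. Since the drift is bounded, $G$ has a
positive lower bound on compact subsets of $U$ \cite{Aronson}.
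\end{remark}

\begin{remark}[Unbounded domains]\label{rmkUnbounded}
Conditions at infinity are left implicit in \cite{CI11}, but some are needed: on
$\R^d$, the solution $u=(t,0,\dots,0)$, $p=-x_1$ has $w\equiv0$. If $D$ is
unbounded, we take $\del D$ to be uniformly Lipschitz, and in the first assertion
we take $u$ to be a finite energy solution, with $\sup_t\|u_t\|_{H^1}<\infty$ and
$\lhp u_t=u_t$. For bounded $D$ all of this is automatic.
\end{remark}

\section{It\^o's formula along backward trajectories}\label{sxnIto}

Let $u$ be divergence free and satisfy \eqref{eqnClass}. Define
\[
L=\del_t+u\cdot\grad-\nu\lap,\qquad \cL v=Lv+(\gradt u)v .
\]
For merely continuous $v$ we read $(u\cdot\grad)v$ as the distribution
$\del_i(u_iv)$. The product rule gives
\begin{equation}\label{eqnGauge}
\cL\grad q=\grad Lq,\qquad \cL u=Lu+\tfrac12\grad|u|^2 .
\end{equation}
By mollifying $q$, the first identity holds in distributions whenever $q$ and
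$\grad q$ are continuous. By the second, \eqref{eqnNS} says exactly that
\begin{equation}\label{eqnNSGauge}
\cL u=-\grad\bigl(p-\tfrac12|u|^2\bigr).
\end{equation}

For fixed $t$, the process $r\mapsto A_{t-r,t}(x)$ is an ordinary It\^o process
driven by the Brownian motion $B_r=W_{t-r}-W_t$. We call $\tau\in[0,t]$ a
\emph{backward stopping time} if $t-\tau$ is a stopping time of $B$.

\begin{lemma}\label{lmaIto}
Let $v$ and $F$ be continuous on $D\times[0,t]$, with $\cL v=F$ in distributions.
Let $\tau$ be a backward stopping time such that $A_{s,t}(x)$ stays in a fixed
compact set $Q\subset D$ for $s\in[\tau,t]$. Then
\begin{equation}\label{eqnIto}
v_t(x)=E\,J_{\tau,t}(x)\,v_\tau(A_{\tau,t}(x))
+E\int_\tau^tJ_{s,t}(x)\,F_s(A_{s,t}(x))\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v$ is $C^1$ in time and $C^2$ in space near $Q$. With $s=t-r$,
It\^o's formula in the variable $r$ and \eqref{eqnJ} give
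\[
d\bigl[J_{s,t}\,v_s(A_{s,t})\bigr]
=-J_{s,t}\,(\cL v)_s(A_{s,t})\,dr+\sqrt{2\nu}\,J_{s,t}\,(\grad v_s)(A_{s,t})\,dB_r .
\]
The integrands are bounded for $r\le t-\tau$, so taking expectations yields
\eqref{eqnIto}.

In general, let $\rho_\eps$ be a standard spatial mollifier and put
$v^\eps=\rho_\eps*v$. The equation shows that $v^\eps$ is $C^1$ in time. Since
$\grad\cdot u=0$, near $Q$ we have
\begin{align*}
(\cL v^\eps-\rho_\eps*F)(z)
&=\int\bigl[(u(z)-u(y))\cdot\grad\rho_\eps(z-y)\bigr]\,(v(y)-v(z))\,dy\\
&\quad+\int\rho_\eps(z-y)\,\bigl(\gradt u(z)-\gradt u(y)\bigr)\,v(y)\,dy .
\end{align*}
The square bracket is $O(\eps^{-d})$ and vanishes for $|z-y|>\eps$. As $v$ and
$\grad u$ are continuous, both integrals tend to $0$ uniformly on $Q\times[0,t]$.
Now apply \eqref{eqnIto} to $v^\eps$ and let $\eps\to0$.
\end{proof}

\section{The no-slip boundary condition}\label{sxnNoSlip}

In this section $u$ is as in the first assertion of Theorem~\ref{thmMain}.
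Subtracting a function of time, we may assume that $p$ is continuous on
$D\times[0,T)$. We extend $u$ by zero outside $D$; by the no-slip condition,
$u\in C([0,T];W^{1,\infty}(\R^d))$. In view of \eqref{eqnGauge} and
\eqref{eqnNSGauge}, all we need is the following potential.

\begin{lemma}\label{lmaPotential}
There is a continuous function $q$ on $D\times[0,T)$ with $q_0=0$ and
\[
Lq=p-\tfrac12|u|^2
\]
in distributions, such that $\grad q$ extends to a bounded continuous function on
$\bar D\times[0,T]$. Moreover, $\grad q_t\in L^2(D)$ for all $t\in[0,T]$.
\end{lemma}

We show how this implies the representation before proving it.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thmMain}]
Let $v=u+\grad q$, and let $\tilde w$ be the restriction of $v$ to
$\del D\times[0,T]$. Then $v_0=u_0$, and $\cL v=0$ by \eqref{eqnGauge} and
\eqref{eqnNSGauge}. Fix $x\in D$ and $t\in[0,T]$. Exhaust $D$ by increasing,
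relatively compact open sets $D_n\ni x$, and let $\tau_n$ be defined like
$\sigma=\sigma_t(x)$, with $D_n$ in place of $D$. Then $\tau_n\downarrow\sigma$.
Lemma~\ref{lmaIto} and bounded convergence give
\[
v_t(x)=\lim_{n\to\infty}E\,J_{\tau_n,t}\,v_{\tau_n}(A_{\tau_n,t})
=E\,J_{\sigma,t}\,v_\sigma(A_{\sigma,t})=Ew_t(x),
\]
because $A_{\sigma,t}(x)\in\del D$ when $\sigma>0$. Finally, $\lhp u_t=u_t$, and
$\grad q_t$ is orthogonal to all test fields (for $t=T$, by continuity). Thus
$\lhp Ew_t=u_t$.
\end{proof}

It remains to construct $q$. The next lemma disposes of the possible growth of $p$
at the wall and at time $T$. If $p$ is bounded, one simply takes $h=0$.

\begin{lemma}\label{lmaPressure}
There is a function $h$ on $D\times[0,T)$, $C^1$ in time and $C^2$ in space, such
that $p-(\del_t-\nu\lap)h$ is bounded, $\grad h$ extends to a bounded continuous
function on $\bar D\times[0,T]$, and $h_0$ extends to a function in $C^1_b(\R^d)$.
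\end{lemma}

\begin{proof}
Since $\del D$ is Lipschitz, we can choose $0<\eps<R$, a smooth partition of unity
$\{\chi_j\}$ of $\R^d$ consisting of lattice translates of one function, with
$\operatorname{supp}\chi_j\subset B(z_j,R)$, and vectors $e_j$ of length $R$, so that
\begin{equation}\label{eqnCone}
x+sy\in D\qquad\text{whenever }x\in\bar D\cap B(z_j,4R),\quad
|y-e_j|\le\eps,\quad 0<s\le1.
\end{equation}
(Near the boundary, take $e_j$ vertical in a chart in which $D$ lies above a
graph.) Let $\rho$ be a smooth even probability density supported in $B(0,\eps)$.
On $D_\eps=\{x:\bar B(x,\eps)\subset D\}$ put $\Pi_t=\int_0^t\rho*p_s\,ds$. By
\eqref{eqnNS},
\begin{equation}\label{eqnPi}
\grad\Pi_t=\rho*(u_0-u_t)
+\int_0^t\bigl[\nu(\lap\rho)*u_s-\rho*((u_s\cdot\grad)u_s)\bigr]\,ds,
\end{equation}
so $\grad\Pi$ and $\grad^2\Pi$ are bounded and continuous on $D_\eps\times[0,T]$.
On $\bar D\cap B(z_j,R)$ define
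\[
h_j=K_ju+\Pi(\cdot+e_j),\qquad\text{where}\quad
K_jf(x)=\int\rho(y-e_j)\int_0^1y\cdot f(x+sy)\,ds\,dy .
\]
The operator $K_j$ is a convolution whose kernel is bounded by a multiple of the
integrable function $\kappa(y)=|y|^{1-d}\mathbf 1_{\{|y|<4R\}}$. Hence $K_ju$ and
$\grad K_ju$ are bounded and continuous on $\R^d\times[0,T]$, uniformly in $j$.

For $x\in D\cap B(z_j,R)$, the segments defining $K_j$ lie in a compact subset of
$D$, by \eqref{eqnCone}. We may therefore differentiate under the integral, and the
fundamental theorem of calculus gives $K_j\grad p=(\rho*p)(\cdot+e_j)-p$. Using
\eqref{eqnNS} and $\del_t\Pi=\rho*p$, we obtain
\begin{equation}\label{eqnHj}
(\del_t-\nu\lap)h_j=p-K_j\bigl((u\cdot\grad)u\bigr)-\nu\lap\Pi(\cdot+e_j).
\end{equation}
The last two terms are bounded, so each $h_j$ does locally what is required.

Now set $h=\sum_j\chi_jh_j$. Then $h_0=\sum_j\chi_jK_ju_0\in C^1_b(\R^d)$. In
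$\grad h$ and $(\del_t-\nu\lap)h$ the cutoffs produce the extra terms
$\sum\grad\chi_j\cdot\grad h_j$, $\sum h_j\grad\chi_j$ and $\sum h_j\lap\chi_j$. The
first is bounded. Since $\sum\chi_j=1$, at a point $x\in B(z_k,R)$ we may replace
$h_j$ by $h_j-h_k$ in the other two. These differences are bounded and continuous
up to $\del D$ and up to time $T$. Indeed, $\Pi(x+e_k)-\Pi(x+e_j)$ is the integral
of $\grad\Pi$ along the broken line through $x+e_j$, $x+e_j+e_k$ and $x+e_k$, which
lies in $D_\eps$ by \eqref{eqnCone}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaPotential}]
Let $g=p-\frac12|u|^2-Lh$ in $D$ and $g=0$ outside. By Lemma~\ref{lmaPressure},
$g$ is bounded. On all of $\R^d$, consider the equation
\begin{equation}\label{eqnDuhamel}
k_t=-e^{\nu t\lap}h_0+\int_0^te^{\nu(t-s)\lap}\bigl(g_s-u_s\cdot\grad k_s\bigr)\,ds
\end{equation}
for functions $k$ such that $k$ and $\grad k$ are bounded and continuous on
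$\R^d\times[0,T]$. We have
$\|e^{\nu t\lap}f\|_{C^1}\le C(1+t^{-1/2})\|f\|_{L^\infty}$. Hence, for large
$\lambda$, the right-hand side of \eqref{eqnDuhamel} is a contraction of this space
in the norm $\sup_te^{-\lambda t}\|k_t\|_{C^1}$. Its fixed point satisfies $Lk=g$
in distributions and $k_0=-h_0$. We take $q=h+k$.

Only the claim $\grad q_t\in L^2$ is left, and this is clear if $D$ is bounded.
Otherwise, let $N=|u|+|\grad u|$. Formulas \eqref{eqnPi} and \eqref{eqnHj} and the
bound on the kernel of $K_j$ give
\[
|h_0|+|\grad h_0|\le C\kappa*N_0,\qquad
|\grad h_t|+|g_t|\le CN_t+C\kappa*\Bigl(N_0+N_t+\int_0^tN_s\,ds\Bigr),
\]
on $\R^d$ and on $D$, respectively. By Young's inequality and
Remark~\ref{rmkUnbounded}, these functions are bounded in $L^2$. The heat kernel
estimate above also holds from $L^2$ to $H^1$, so the same contraction works with
$C^1\cap H^1$ in place of $C^1$, and $\grad k_t\in L^2$ as well.
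\end{proof}

\section{The converse}\label{sxnConverse}

The exit time $\sigma_t(x)$ is not a smooth function of $x$. We avoid it by
stopping earlier, at a time determined by the noise alone.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thmMain}]
Write $\bar w=Ew$. By \eqref{eqnRep}, $u$ is divergence free, its initial value is
$\lhp u_0=u_0$, and for each $s\in[0,T]$ there is $\psi_s\in H^1_{\rm loc}(D)$ with
\begin{equation}\label{eqnHodge}
\bar w_s=u_s+\grad\psi_s .
\end{equation}
Thus $\curl\bar w=\curl u$ in $D$, and \eqref{eqnCurl} follows by continuity. It
remains to prove \eqref{eqnNS}.

Fix $t\in(0,T)$, a test field $\phi$, and an open set $V$ containing
$\operatorname{supp}\phi$ whose closure is a compact subset of $D$. For
$0<\delta<t$, define the backward stopping time $\tau$ by
\[
t-\tau=\inf\{r\ge0: r+|B_r|=\delta\}.
\]
Then $0<t-\tau\le\delta$, and $\tau$ does not depend on $x$. For small $\delta$,
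equations \eqref{eqnA} and \eqref{eqnJ} give, for every path,
\begin{equation}\label{eqnClose}
|A_{s,t}(x)-x|+|J_{s,t}(x)-I|\le C\delta\qquad\text{for all }x\in V,\ s\in[\tau,t].
\end{equation}
In particular, these trajectories stay in a fixed compact subset of $D$, and
$A_{\tau,t}$ is a $C^1$ diffeomorphism of $V$ onto its image.

For $x\in V$, the flow property $A_{s,t}=A_{s,\tau}\circ A_{\tau,t}$ and the chain
rule show that $w_t(x)=J_{\tau,t}(x)\,w_\tau(A_{\tau,t}(x))$. Now $w_s(y)$ is a
Borel function of $s$, $y$ and the increments of $W$ before time $s$. The strong
Markov property of the Brownian motion $B$ therefore gives
\[
\bar w_t(x)=E\,J_{\tau,t}(x)\,\bar w_\tau(A_{\tau,t}(x)),
\qquad
E\bigl|J_{\tau,t}(x)\,\bar w_\tau(A_{\tau,t}(x))\bigr|\le E|w_t(x)| .
\]
We integrate against $\phi$, using Fubini's theorem
(Remark~\ref{rmkIntegrability}), and insert \eqref{eqnHodge} on both sides. For each
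fixed path,
$J_{\tau,t}\,(\grad\psi_\tau)\circ A_{\tau,t}=\grad(\psi_\tau\circ A_{\tau,t})$ is a
gradient on $V$, so it is orthogonal to $\phi$. Hence
\begin{equation}\label{eqnKelvin}
\int\phi\cdot u_t\,dx=E\int\phi\cdot J_{\tau,t}\,u_\tau(A_{\tau,t})\,dx .
\end{equation}
Comparing \eqref{eqnKelvin} with Lemma~\ref{lmaIto} for $v=u$, we find
\[
E\int_\tau^t\!\int\phi\cdot J_{s,t}\,(\cL u)_s(A_{s,t})\,dx\,ds=0 .
\]
Since $\cL u$ is continuous, \eqref{eqnClose} shows that the inner integral tends to
$\int\phi\cdot(\cL u)_t\,dx$ as $\delta\to0$, uniformly in $s\in[\tau,t]$ and in the
path. Dividing by $E(t-\tau)>0$ and letting $\delta\to0$ gives
$\int\phi\cdot(\cL u)_t\,dx=0$. By continuity this also holds at $t=0$. So
$(\cL u)_t$ is a gradient for every $t\in[0,T)$, which is \eqref{eqnNSGauge} for a
suitable $p$.
\end{proof}

\end{document}
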